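# Sharp concentration and logarithmic mixing for non-failable Fleming–Viot particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oçafrain and Villemonais introduced a particle system that approximates a Markov chain conditioned on survival and is defined for all times. They proved time-uniform convergence at a polynomial rate slower than $N^{-1/2}$. Under the same hypotheses we prove the optimal rate $N^{-1/2}$, Gaussian concentration, and a bias of order $1/N$ in total variation. We also prove that the $N$-particle chain mixes in $O(\log N)$ steps, with no smallness condition on the killing. The starting point is an exponential inequality that needs no mixing or regularity assumption. It also holds for continuous-time Fleming–Viot systems, and gives time-uniform Gaussian concentration for diffusions killed at a smooth boundary.

## 1. Introduction

### 1.1 Setting

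Let $Q$ be a sub-Markov kernel on a standard Borel space $E$, with $q:=Q1>0$ everywhere. We allow $\inf q=0$. The law at time $n$ of the chain conditioned on survival is
$$\Phi_n(\mu)=\frac{\mu Q^n}{\mu Q^n1}.$$
Test functions are measurable, $\|f\|$ is the supremum norm, and $\|\xi\|_{TV}=\sup_A|\xi(A)|$.

Fix $N\ge2$. One step of the system of [OV] starts by giving each of the $N$ particles the flag $0$. The following iteration is repeated until all flags equal $1$.

> Choose a label $I$ uniformly among those with flag $0$, and let $z$ be its position. With probability $q(z)$ the particle *survives*: it moves to a point of law $\Phi_1(\delta_z)$ and gets flag $1$. Otherwise it is *killed and reborn*: it copies the position and flag of a label $J$ chosen uniformly among the other $N-1$.

Particles with flag $1$ never change, and those with flag $0$ sit at one of the finitely many starting positions. Hence the step terminates almost surely.

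Let $K$ be the resulting kernel on $E^N$, $(X_n)$ the corresponding chain, and $\mu_n=N^{-1}\sum_i\delta_{X_n^i}$. Unless stated otherwise, $X_0$ is deterministic. Let $A_n$ be the number of rebirths up to time $n$, and put
$$W_n=(1-1/N)^{A_n},\qquad \sigma_n=\mu_0Q^n1,\qquad \mathcal E_n=\mu_nf-\Phi_n(\mu_0)f .$$

The long-time results use two hypotheses.

- **(M)** There are $C_0<\infty$ and $\rho\in(0,1)$ such that $\|\Phi_n(\mu)-\Phi_n(\nu)\|_{TV}\le C_0\rho^n$ for all $\mu,\nu,n$.
- **(S)** There is $c_0>0$ such that $Q^21\ge c_0\,Q1$.

Under (M) there is a unique quasi-stationary distribution $\alpha$, with $\alpha Q=\theta\alpha$ and $\theta=\alpha q$.

Theorems 2 and 3 of [OV] assume (M) and that, for each $n_0$, $\inf_z\Phi_1(\delta_z)(Q^{n_0}1\ge\varepsilon_0)>0$ for some $\varepsilon_0>0$. The case $n_0=1$ implies (S). So our results cover all their examples, including the neutron transport process.

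### 1.2 Previous results

For this system, the best results I know are those of [OV]. Write $\rho=e^{-\gamma}$ and $\theta=e^{-\lambda_0}$. They prove:

1. $\mathbb E|\mathcal E_n|\le 2(1+\sqrt2)\|f\|/(\sigma_n\sqrt N)$, using [V];
2. a time-uniform and a stationary $L^1$ error of order $N^{-\gamma/(2(\gamma+\lambda_0))}$;
3. exponential ergodicity of $K$, at a rate depending on $N$.

More is known for related continuous-time Fleming–Viot systems.

*Fixed time.* Cérou, Delyon, Guyader and Rousset [CDGR] prove an $L^2$ bound and a central limit theorem, allowing hard killing.

*Bounded killing rates.* Time-uniform $N^{-1/2}$ errors and $1/N$ bias are due to Rousset [R]; see also [CC]. Journel and Rousset [JR] prove time-uniform exponential concentration. They assume, among other things, that the principal eigenfunction is bounded away from zero. They describe sharp concentration without this type of restriction as open.

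*Hard killing.* Cox, Horton and Villemonais [CHV] obtain a time-uniform $L^2$ error of order $N^{-1/2}$ for Brownian motion with bounded drift. Cardaliaguet, Cirant, Jackson and Souganidis [CCJS] obtain a time-uniform weak error of order $1/N$ for Brownian motion in a smooth domain. Their result concerns $C^{2+\alpha}$ functionals and compactly supported initial laws.

*Mixing.* Ergodicity at a rate independent of $N$ is known in perturbative or low-temperature regimes [CT, JM1, JM2]. For the standard particle filter, forgetting in $O(\log N)$ steps is proved in [KLSV] under two-sided bounds on transition densities and potentials.

### 1.3 New results

In the theorems, $f$ is any function with values in $[0,1]$, and $r>0$. The constants $c,C\in(0,\infty)$ depend only on $Q$ and may change from line to line.

**Theorem 1 (fixed time).** *Assume only $q>0$. For every real $\lambda<1$,*
$$\mathbb E\exp\big(\lambda NW_n\,\mu_nf\big)\le\exp\Big(\frac{\lambda}{1-\lambda}\,N\mu_0Q^nf\Big).\tag{1}$$
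*Consequently,*
$$\mathbb P\Big(\big|\sqrt{W_n\,\mu_nf}-\sqrt{\mu_0Q^nf}\,\big|\ge r\Big)\le2e^{-Nr^2},\tag{2}$$
$$\mathbb P(|\mathcal E_n|\ge r)\le4e^{-N\sigma_nr^2/2},\qquad \mathbb E\,\mathcal E_n^2\le\frac4{N\sigma_n},\qquad|\mathbb E\,\mathcal E_n|\le\frac{2\sqrt2}{N\sigma_n}.\tag{3}$$

Thus $N\gg\sigma_n^{-1}$ particles suffice, whereas the bound of [OV] requires $N\gg\sigma_n^{-2}$.

**Theorem 2 (uniform in time).** *Assume (M) and (S), and let $p=\mu_0q$. For all $N\ge2$ and $n\ge0$,*
$$\mathbb P(|\mathcal E_n|\ge r)\le Ce^{-cNpr^2},\qquad \mathbb E\,\mathcal E_n^2+|\mathbb E\,\mathcal E_n|\le\frac CN+Ce^{-cn}\min\Big(1,\frac1{Np}\Big).$$

**Theorem 3 (mixing).** *Assume (M) and (S). Then $K$ has a unique invariant law $\Pi_N$, and for all $N\ge2$ and $n\ge0$,*
$$\sup_{x\in E^N}\|K^n(x,\cdot)-\Pi_N\|_{TV}\le Ne^{-cn}.$$
*If $X_0\sim\Pi_N$, then $\mathbb P(|\mu_0f-\alpha f|\ge r)\le Ce^{-cNr^2}$ and $\|\mathrm{Law}(X_0^1)-\alpha\|_{TV}\le C/N$.*

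Theorem 4, in Section 5, extends Theorems 1 and 2 to continuous time. It covers all uniformly elliptic diffusions with smooth coefficients killed at the boundary of a smooth bounded domain. For these, it adds Gaussian tails to the moment bounds of [CHV, CCJS], and gives the $1/N$ bias for bounded measurable test functions. I do not treat the nonlinear functionals of [CCJS], and I prove Theorem 3 only for the discrete-time system.

Section 6 shows that the orders $(N\sigma_n)^{-1/2}$, $N^{-1/2}$ and $\log N$ cannot be improved in general, and that (S) cannot be dropped.

The weight $W_n$ comes from [V], and the telescoping sum in Section 3 is the classical one of [DG]. Synchronous couplings of Fleming–Viot systems appear in [CT, JM1, JM2], and Section 4.7 uses a drift and small-set argument as in [MT]. There are two new ingredients. The first is a product supermartingale, suggested by the linear-fractional generating function of critical binary branching. The second is a coupling in which (M) replaces the smallness of the interaction.

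## 2. Proof of Theorem 1

During the step from time $j$ to $j+1$, give a particle with position $z$ and flag $b$ the value $Q^{n-j-b}f(z)\in[0,1]$. Let $F_i$ be the current value of particle $i$. Resetting the flags between steps does not change the values.

Let $W$ be the current weight, which is multiplied by $1-1/N$ at each rebirth. Put
$$s=\frac{\lambda W}{1-\lambda W}>-1,\qquad G=\prod_{i=1}^N(1+sF_i).$$
We claim that $G$ is a supermartingale along the iterations.

Condition on the past and on $I=i$. First let the particle move, giving it the value $0$ if it is killed. Its expected new value is $F_i$, so this preserves the mean of $G$.

If it is killed, the product is now $\prod_{l\ne i}(1+sF_l)$. The rebirth replaces $s$ by a number $s'>-1$, and a direct computation gives
$$s-s'=\frac{s'(1+s)}{N-1}.$$
In particular $s'(s-s')\ge0$, so $s-s'\ge s'(1+s')/(N-1)$. For $u\in[0,1]$ it follows that
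$$(1+s'u)\Big(1+\frac{s'u}{N-1}\Big)\le1+u\Big(s'+\frac{s'(1+s')}{N-1}\Big)\le1+su .$$
Also, $1+\sum_l t_l\le\prod_l(1+t_l)$ whenever the $t_l>-1$ all have the same sign. Averaging over $J$, the product after the rebirth therefore has mean
$$\Big(1+\sum_{l\neq i}\frac{s'F_l}{N-1}\Big)\prod_{l\ne i}(1+s'F_l)\le\prod_{l\ne i}(1+sF_l).$$
This proves the claim.

Initially, $G$ is at most the right side of (1). For $u\in[0,1]$, concavity gives
$$\log(1+su)\ge u\log(1+s)=-u\log(1-\lambda W)\ge\lambda Wu.$$
So at the end $G\ge\exp(\lambda NW_n\mu_nf)$. Fatou's lemma gives (1).

Let $Y=NW_n\mu_nf$ and $\bar y=N\mu_0Q^nf$. For $y,\bar y>0$, Chernoff's bound with $\lambda=1-\sqrt{\bar y/y}$ gives the bound $\exp(-(\sqrt y-\sqrt{\bar y})^2)$. It applies to $\mathbb P(Y\ge y)$ if $y>\bar y$, and to $\mathbb P(Y\le y)$ if $y<\bar y$. The cases $y=0$ and $\bar y=0$ follow by limits. This proves (2).

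Since $Y$ is bounded, we may expand the logarithm of (1) on both sides of $\lambda=0$. This gives
$$\mathbb EY=\bar y,\qquad\operatorname{Var}Y\le2\bar y.\tag{4}$$

Consider the plane vectors
$$v=\big(\sqrt{W_n\mu_nf},\sqrt{W_n\mu_n(1-f)}\big),\qquad v_0=\big(\sqrt{\mu_0Q^nf},\sqrt{\mu_0Q^n(1-f)}\big),$$
with polar angles $\phi,\phi_0$. Since $|v_0|^2=\sigma_n$,
$$|\mathcal E_n|=|\cos^2\phi-\cos^2\phi_0|\le|\sin(\phi-\phi_0)|\le|v-v_0|/\sqrt{\sigma_n}.$$
Applying (2) to $f$ and $1-f$ gives the first bound in (3). It also gives $\mathbb E|v-v_0|^2\le4/N$, and hence the second.

By (4), $\mathbb E[W_n\mathcal E_n]=0$ and $\mathbb E(1-W_n/\sigma_n)^2\le2/(N\sigma_n)$. So $\mathbb E\,\mathcal E_n=\mathbb E[\mathcal E_n(1-W_n/\sigma_n)]$, and Cauchy–Schwarz gives the third bound. ∎

## 3. Proof of Theorem 2

### 3.1 The semigroup

By (M), $\Phi_n(\mu)$ is Cauchy in total variation. Its limit $\alpha$ is the unique fixed point of $\Phi_1$. Put $h_j=\theta^{-j}Q^j1$. Then $\alpha h_j=1$, $h_0=1$, $h_1=q/\theta$, and
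$$\frac{h_{j+1}(z)}{h_j(z)}=\frac{\Phi_j(\delta_z)q}{\theta}=1+O(\rho^j)$$
uniformly in $z$. Thus (M) alone gives, for every probability measure $\zeta$ and $0\le f\le1$,
$$\|h_j\|\le C,\qquad\big\|\theta^{-j}Q^j\big(f-\Phi_j(\zeta)f\big)\big\|\le C\rho^j.\tag{5}$$

Under (S), $\Phi_1(\mu)q\ge c_0$ for every $\mu$. So $\theta\ge c_0$, and the ratios above are at least $c_0$ for $j\ge1$. Hence $h_j$ converges to a function $h$, and
$$Qh=\theta h,\qquad\alpha h=1,\qquad cq\le h\le Cq,\qquad h_j\ge cq\quad(j\ge0).\tag{6}$$

From now on $a=c_0/2$ and $p_k=\mu_kq$. A $[0,1]$-valued random variable with mean at least $2a$ is at least $a$ with probability at least $a$. In particular $\Phi_1(\delta_z)(q\ge a)\ge a$ for all $z$.

### 3.2 Return to good configurations

Within one step, the chosen labels and the survival outcomes do not depend on the new positions drawn in that step. Given the labels and outcomes, each final position has law $\Phi_1(\delta_{x_j})$ for some $j$. Therefore
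$$\mathbb E_x\,p_1\ge c_0\qquad\text{for all }N\text{ and }x\in E^N.\tag{R}$$
Together with (3), this gives $\mathbb P_x(p_1<a)\le\min(1-a,\,4e^{-Np_0a^2/2})$. By the Markov property,
$$\mathbb P(p_{k+1}<a)\le(1-a)\,\mathbb P(p_k<a)+4e^{-Na^3/2}.$$
Hence, for $k\ge1$,
$$\mathbb P(p_k<a)\le Ce^{-cN}+Ce^{-ck}e^{-cNp}.\tag{7}$$

### 3.3 Telescoping

Write $\mathcal E_n=\sum_{k=1}^n\delta_k$, where
$$\delta_k=\Phi_j(\mu_k)f-\Phi_j(\zeta)f,\qquad j=n-k,\quad\zeta=\Phi_1(\mu_{k-1}).$$
Let $g=\theta^{-j}Q^j(f-\Phi_j(\zeta)f)$. Then $\zeta g=0$ and $\delta_k\,\mu_kh_j=\mu_kg$. Therefore
$$\delta_k\;\zeta h_j=(\mu_k-\zeta)g-\delta_k\,(\mu_k-\zeta)h_j.$$
Here $\zeta h_j\ge c$ by (6) and (S), $|\delta_k|\le C_0\rho^j$ by (M), and $g,h_j$ are bounded as in (5).

Apply (3) for one step, conditionally on $X_{k-1}$, to affine rescalings of $g$ and $h_j$. With $v_k=\min(1,1/(Np_k))$, we get for all $t>0$
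$$\mathbb P(|\delta_k|\ge\rho^jt\mid X_{k-1})\le8e^{-cNp_{k-1}t^2}\mathbf 1_{t\le C_0},\tag{8}$$
$$\mathbb E[\delta_k^2\mid X_{k-1}]\le C\rho^{2j}v_{k-1},\qquad\big|\mathbb E[\delta_k\mid X_{k-1}]\big|\le C\rho^jv_{k-1}.\tag{9}$$
The last bound uses the bias estimate for $(\mu_k-\zeta)g$ and Cauchy–Schwarz for $\delta_k(\mu_k-\zeta)h_j$.

By (7), $\mathbb Ev_k\le C/N+Ce^{-ck}v_0$. By (9) and Cauchy–Schwarz,
$$\mathbb E\,\mathcal E_n^2+|\mathbb E\,\mathcal E_n|\le C\sum_{k=1}^n\rho^{n-k}\,\mathbb Ev_{k-1}.$$
This gives the moment bounds.

Next, (7) and (8) give $\mathbb P(|\delta_k|\ge\rho^jt)\le Ce^{-cNpt^2}$ for all $t>0$. Take $t=(1-\sqrt\rho)\rho^{-j/2}r$. A union bound gives
$$\mathbb P(|\mathcal E_n|\ge r)\le C\sum_{j\ge0}\exp(-cNpr^2\rho^{-j}).$$
If $Npr^2\ge1$, this is at most $Ce^{-cNpr^2}$. Otherwise the claimed bound is trivial. ∎

**Remark.** If the initial particles are independent with law $\nu$, add the term $\delta_0=\Phi_n(\mu_0)f-\Phi_n(\nu)f$. It is treated in the same way, with $\zeta=\nu$ and Hoeffding's inequality, which also gives $\mathbb P(p<\nu q/2)\le e^{-N(\nu q)^2/2}$. So $\mu_nf-\Phi_n(\nu)f$ has Gaussian tails at scale $N^{-1/2}$ and mean $O(1/N)$, uniformly in $n$. The constants then depend also on $\nu q$.

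## 4. Proof of Theorem 3

We couple two copies of the system and colour red the particles that are not yet matched. New red particles arise as descendants of red ones, or when a particle is killed in only one copy. The first mechanism nearly preserves the expected $h$-mass of the red particles. The second is controlled by a weak distance between the copies, which decays by (M). Finally, a fixed fraction of the red $h$-mass can be removed in a bounded number of steps.

Assume $N\ge4$ until Section 4.7. Fix $L=\lceil2+2\log(4/a)\rceil$ and an integer $m\geq1$ with
$$C_0\rho^m\|h\|\le1/4.\tag{10}$$
Note that $\|h\|\ge1$.

### 4.1 Typical behaviour

**Lemma 1.** *There is $C_1$ with the following property. Let $\varepsilon>0$, and let $N$ be large in terms of $\varepsilon$. For every starting point, every $n\ge n_N:=\lceil C_1\log N\rceil$ and every $\|f\|\le1$, each of the events*
$$\{p_n<a\},\qquad\{|\mu_nf-\alpha f|>\varepsilon\},\qquad\{|W_{n+1}/W_n-\theta|>\varepsilon\}$$
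*has probability at most $N^{-4}$.*

*Proof.* Let $k=\lfloor n/2\rfloor$. For $C_1$ and $N$ large, (7) bounds $\mathbb P(p_k<a)$ and $\mathbb P(p_n<a)$ by $N^{-5}$. On $\{p_k\ge a\}$, apply Theorem 2 from time $k$ and use (M). This gives
$$\mathbb P(|\mu_nf-\alpha f|>\varepsilon/2)\le N^{-5}+Ce^{-cN\varepsilon^2}.$$
For the third event, take $f=q$ here and apply (2) for one step to the constant function $1$. ∎

### 4.2 One synchronous step

Since $E$ is standard Borel and $\Phi_1(\delta_z)(q\ge a)\ge a$, there is a measurable $\psi:E\times[0,1]\to E$ such that $\psi(z,V)\sim\Phi_1(\delta_z)$ for uniform $V$, and
$$q(\psi(z,v))\ge a\quad\text{whenever }v\le a.\tag{11}$$

Start two copies from $x,x'$. Call a label *active* if its flag is $0$ in at least one copy. At iteration $k$, choose $I_k$ uniformly among the active labels and $J_k$ uniformly among the labels other than $I_k$. Choose also independent uniform variables $U_k,V_k\in[0,1]$.

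In each copy in which $I_k$ has flag $0$, let $z$ be its position. It moves to $\psi(z,V_k)$ with flag $1$ if $U_k\le q(z)$, and it copies $J_k$ otherwise. Apart from idle iterations, each copy performs the original algorithm.

We use the following notation.

- $X,X'$ are the final configurations, and $\omega,\omega'$ are the weights $(1-1/N)^{\#\text{rebirths}}$ of this step.
- $\kappa$ is the number of iterations, $\bar\kappa=\min(\kappa,LN)$, and $H=\{\kappa\le LN\}$.
- In each copy, a particle's *ancestor* is initially its own label and is copied at rebirths.

The number $\kappa$ is at most $2N$ plus the total number of rebirths in the two copies. Therefore
$$\{\min(\omega,\omega')\ge a/4\}\subset H.\tag{12}$$

Suppose $x_i=x_i'$ outside a set $R$. Let $R^+$ consist of the labels $i$ such that $X_i\ne X_i'$, or such that the final ancestor of $i$ lies in $R$ in at least one copy. Let $R^d\subset R^+$ consist of the labels whose final ancestor in the first copy lies in $R$. Put
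$$\Delta=\sum_i(\delta_{x_i}-\delta_{x_i'}),\qquad\chi=\sum_{i\in R}|q(x_i)-q(x_i')|.$$

**Lemma 2.**

1. *There is a random variable $B$ with $\mathbb EB\le C|R|$ such that, on $H$, $|R^+|\le B$ and $N|\omega-\omega'|\le B$.*
2. $\mathbb E\big[|R^+\setminus R^d|;H\big]\le C\chi$.
3. *For bounded $f$, $\ \mathbb E\big[\omega\sum_{i\in R^d}f(X_i)\big]=\sum_{i\in R}Qf(x_i)$.*
4. *For $\|f\|\le1$,*
$$\mathbb E\Big[\Big|\omega\sum_if(X_i)-\omega'\sum_if(X_i')-\Delta Qf\Big|;H\Big]\le C\sqrt{|R|}.$$

*Proof.* (1) Set $\mathcal I_0=R$. Obtain $\mathcal I_k$ from $\mathcal I_{k-1}$ by adding $I_k$ if $J_k\in\mathcal I_{k-1}$. By induction, after iteration $k$ a label outside $\mathcal I_k$ has the same position, flag and ancestor in both copies, and this ancestor is not in $R$. Define
$$B=B(R)=|R|+\#\{k\le\bar\kappa:\ I_k\in\mathcal I_{k-1}\text{ or }J_k\in\mathcal I_{k-1}\}.$$
Up to iteration $\bar\kappa$, both $|\mathcal I_k|$ and the difference of the two rebirth counts are at most $B$. This gives the two bounds on $H$.

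The conditional probability that $J_k\in\mathcal I_{k-1}$ is at most $|\mathcal I_{k-1}|/(N-1)$. Hence
$$\mathbb E|\mathcal I_{\bar\kappa}|\le\Big(1+\frac1{N-1}\Big)^{LN}|R|\le e^{2L}|R|.$$
It follows that the expected number of $k\le\bar\kappa$ with $J_k\in\mathcal I_{k-1}$ is at most $2Le^{2L}|R|$. The same bound holds for the iterations at which $I_k\in\mathcal I_{k-1}$ and more than $N/2$ labels are active.

Suppose instead that at most $N/2$ labels are active. Given the past and $I_k$, the label $J_k$ is inactive with probability at least $1/2$. In that case $I_k$ becomes inactive, and it stays so. Each label is deactivated only once, so the remaining iterations with $I_k\in\mathcal I_{k-1}$ number at most $2\,\mathbb E|\mathcal I_{\bar\kappa}|$ in expectation. Thus $\mathbb EB\le C|R|$.

(2) Set $\mathcal J_0=\emptyset$. Call iteration $k$ a *mismatch* if $I_k\notin\mathcal J_{k-1}$ and $I_k$ survives in exactly one copy. Obtain $\mathcal J_k$ by adding $I_k$ if there is a mismatch or if $J_k\in\mathcal J_{k-1}$.

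By induction, a label outside $\mathcal J_k$ has the same flag and the same ancestor $j$ in both copies. Its two positions are $(x_j,x_j')$ if the flag is $0$, and $(\psi(x_j,v),\psi(x_j',v))$ for some $v$ if the flag is $1$. So $R^+\setminus R^d\subset\mathcal J_\kappa$.

If $I_k\notin\mathcal J_{k-1}$ has ancestor $j$, a mismatch has conditional probability $|q(x_j)-q(x_j')|$. For $k\le\bar\kappa$, such an iteration is counted in $B(\{j\})$. The bound on $\mathbb EB$ did not use that $x,x'$ agree outside $R$, so $\mathbb EB(\{j\})\le C$. Hence the expected number of mismatches up to $\bar\kappa$ is at most $C\chi$. The growth estimate used in (1) now gives $\mathbb E|\mathcal J_{\bar\kappa}|\le e^{2L}C\chi$.

(3) In the first copy, give a particle at $z$ the value $F=Qf(z)$ if its flag is $0$, and $F=f(z)$ if its flag is $1$. Let $Z_k$ be the sum of the values and $\omega_k$ the weight after iteration $k$. Then $\omega_kZ_k-\omega_{k-1}Z_{k-1}=\omega_{k-1}\eta_k$, where
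$$\eta_k=\begin{cases}0&\text{if the iteration is idle},\\ f(\psi(z,V_k))-F_{I_k}&\text{at a survival from }z,\\ (1-1/N)(F_{J_k}-F_{I_k})-Z_{k-1}/N&\text{at a rebirth}.\end{cases}$$
The average of the last expression over $J_k$ is $-F_{I_k}$. So $\eta_k$ has conditional mean zero, and $\omega_kZ_k$ is a bounded martingale. The same computation applies if each value is multiplied by the indicator that the ancestor lies in $R$. This proves (3).

(4) Use the martingales $\omega_kZ_k$ and $\omega_k'Z_k'$. We have $|\eta_k|,|\eta_k'|\le3$, so their increments differ by at most $6$.

If $k\le\bar\kappa$ and $I_k,J_k\notin\mathcal I_{k-1}$, then $|\eta_k-\eta_k'|\le|Z_{k-1}-Z_{k-1}'|/N\le2B/N$. Also $|\omega_{k-1}-\omega'_{k-1}|\le B/N$, so the increments then differ by at most $5B/N$.

The sum of the squared differences up to $\bar\kappa$ is therefore at most $36B+LN\cdot30B/N$. Orthogonality of martingale increments and (1) finish the proof. ∎

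### 4.3 Isolated particles

Run a single copy from $x$ for $m$ steps. Call a label *isolated* if it is neither killed nor copied during these steps. Let $\mathcal S$ be the set of isolated labels.

**Lemma 3.**

1. *Given $\mathcal S$ and $(X_m^i)_{i\notin\mathcal S}$, the positions $X_m^i$, $i\in\mathcal S$, are independent with laws $\Phi_m(\delta_{x_i})$.*
2. *Let $\beta=(1-2/N)^{mLN}\ge e^{-4mL}$. For every set of labels $R$,*
$$\mathbb E\Big[\Big(\beta\sum_{i\in R}Q^m1(x_i)-|\mathcal S\cap R|\Big)_+;\ A_m\le mLN\Big]\le\sqrt{|R|}.$$

*Proof.* Draw in advance independent paths $\xi^i$ of length $m$ of the killed chain, started from the $x_i$. Label $i$ follows $\xi^i$ until it is first killed. All other choices use independent randomness. Let $\Sigma$ be the set of labels whose path survives.

Fix a set $S$. On $\{S\subset\Sigma\}$, the paths $(\xi^i)_{i\in S}$ have no influence on the other labels until a label of $S$ is copied. So $\{\mathcal S=S\}$ is the intersection of $\{S\subset\Sigma\}$ with an event determined by the remaining randomness. On this intersection, $(X_m^i)_{i\notin S}$ is also determined by the remaining randomness. This proves (1).

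For (2), generate the copied labels from an independent i.i.d. sequence of uniform ordered pairs of distinct labels. At the $l$-th rebirth, use the first entry of the $l$-th pair, unless it equals $I$, in which case use the second. This gives the correct law for $J$.

Let $\mathcal U$ be the set of labels absent from the first $mLN$ pairs. It is independent of $\Sigma$. Moreover $\mathbb P(i\in\mathcal U)=\beta$, and $\mathbb P(i,j\in\mathcal U)\le\beta^2$ for $i\ne j$. So $|R\cap\Sigma\cap\mathcal U|$ has mean $\beta\sum_{i\in R}Q^m1(x_i)$ and variance at most $|R|$. On $\{A_m\le mLN\}$ we have $\Sigma\cap\mathcal U\subset\mathcal S$, and (2) follows. ∎

### 4.4 The coupling

A *state* consists of configurations $x,x'$ and sets $R,R'$ of red labels, such that the non-red positions form the same multiset in both copies. In particular $|R|=|R'|$.

**Matched step.** Permute the second copy so that its red set is $R$, it agrees with the first copy outside $R$, and the red particles are paired in increasing order of $q$. Perform a synchronous step, take $R^+$ as the new red set in both copies, and undo the permutation. The monotone pairing gives
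$$\chi=\int_0^1|\Delta\mathbf 1_{\{q\le t\}}|\,dt.\tag{13}$$

**Block.** Perform $m$ matched steps from $(x,x',R,R')$. Let $\mathcal S,\mathcal S'$ be the isolated sets of the two copies over these steps. The labels in $\mathcal S\cap R$ and $\mathcal S'\cap R'$ are still red, because they are their own ancestors.

Now *resample* the final positions of all these labels, from the laws $\Phi_m(\delta_{x_i})$ and $\Phi_m(\delta_{x_i'})$ respectively. To do so, form $\min(|\mathcal S\cap R|,|\mathcal S'\cap R'|)$ disjoint pairs, with one label from each copy. Use independent maximal couplings for the pairs, and independent draws for the unpaired labels. Uncolour each pair whose new positions agree.

By Lemma 3(1), resampling does not change the law of either final configuration.

**Round.** A round consists of one matched step, then $\ell$ blocks, then one matched step. Its length is $T=\ell m+2$, where $\ell$ is chosen below.

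At every integer time, before or after resampling, each copy has the law of the original system at that time. If no red particle is present, none is created.

### 4.5 Contraction

**Lemma 4.** *There are $\ell\ge1$, $\varepsilon\in(0,a]$ and $\Gamma\ge1$, independent of $N$, with the following property. Start a round from a random state. Suppose that in each of its steps, and for each $f$ with $\|f\|\le1$ and $\alpha f=0$, each of the events*
$$\{|\omega-\theta|>\varepsilon\},\qquad\{|\omega'-\theta|>\varepsilon\},\qquad\Big\{\Big|\sum_if(X_i')\Big|>\varepsilon N\Big\}\tag{14}$$
*has probability at most $1/N$, where $X'$ is taken before any resampling. Then*
$$\mathbb E|R_T|\le\tfrac14\mathbb E|R_0|+\Gamma.$$

*Proof.* Count time from the start of the round. At time $n$, after any resampling, let $\Delta_n=N(\mu_n-\mu_n')$ and
$$d_n=\mathbb E|R_n|,\qquad u_n=\mathbb E\sum_{i\in R_n}h(X_n^i),\qquad w_n=\sup_{0\le f\le1}\mathbb E|\Delta_nf|.$$
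In this proof, $c$ and $C$ do not depend on $\ell$ or $\varepsilon$. We write $\mathrm{Err}$ for any quantity bounded by $C_\ell(\varepsilon d_0+1/\varepsilon)$, where $C_\ell$ may depend on $\ell$ but not on $\varepsilon$ or $N$.

The variables defining $d_n,u_n,w_n$ are bounded by $CN$, so the events (14) contribute $O(1)$ to their expectations. Outside the first two events we have $\omega,\omega'\ge\theta-\varepsilon\ge a$, so $H$ holds by (12). Lemma 2(1) gives $d_{n+1}\le Cd_n+2$. Hence $1$, $\varepsilon d_n$ and $\sqrt{d_n}$ are all of the form $\mathrm{Err}$ for $n\le T$.

*The weak distance.* Let $\|f\|\le1$ and $\alpha f=0$. In a matched step, with $\Delta^+=\sum_i(\delta_{X_i}-\delta_{X_i'})$,
$$\omega\sum_if(X_i)-\omega'\sum_if(X_i')=\theta\Delta^+f+(\omega-\theta)\Delta^+f+(\omega-\omega')\sum_if(X_i').$$
Outside the events (14), the last two terms total at most $3\varepsilon B$ in absolute value. By Lemma 2(4), $\mathbb E|\Delta^+f-\theta^{-1}\Delta Qf|\le\mathrm{Err}$.

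Now consider a resampling in the first copy, given the state at the start of the block. Both the old and the new sum of $f$ over $\mathcal S\cap R$ are within $\sqrt{|R|}$ in $L^2$ of $\sum_{i\in\mathcal S\cap R}\Phi_m(\delta_{x_i})f$. For the old sum this follows from Lemma 3(1). The same holds in the second copy. So resampling changes $\Delta f$ by at most $\mathrm{Err}$ in $L^1$. For every $n<T$ we obtain
$$\mathbb E|\Delta_{n+1}f-\theta^{-1}\Delta_nQf|\le\mathrm{Err}.$$

For $0\le f\le1$, apply this to the functions $\theta^{-j}Q^j(f-\alpha f)$. They have $\alpha$-mean zero and, by (5), norm at most $C\rho^j$. Since $\Delta_n1=0$, telescoping gives
$$w_n\le C\rho^nd_0+\mathrm{Err}.\tag{15}$$

*One matched step.* By (13), $\mathbb E\chi\le w_n$ in the step from time $n$. Use Lemma 2(2), and Lemma 2(3) with $f=h$. Before any resampling, the expected red $h$-mass at time $n+1$ is at most
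$$\frac\theta{\theta-\varepsilon}\,u_n+Cw_n+C\le u_n+Cw_n+\mathrm{Err}.\tag{16}$$
Taking $f=1$ instead, and using $q\le Ch$, gives
$$d_{n+1}\le C(u_n+w_n+1).\tag{17}$$

*One block.* Suppose the block starts at time $t$. Apply Lemma 3(2) to both copies. The sums of $Q^m1$ over the two red sets differ by $\Delta_tQ^m1$. So the expected number of pairs is at least
$$\beta\,\mathbb E\sum_{i\in R_t}Q^m1(X_t^i)-w_t-\mathrm{Err}\ge cu_t-w_t-\mathrm{Err},$$
where we used $Q^m1\ge ch$, from (6).

By Lemma 3(1), resampling leaves the expected red $h$-mass of the first copy unchanged until pairs are uncoloured. Each pair then removes, in conditional expectation, an $h$-mass of at least
$$\inf_z\Phi_m(\delta_z)h-C_0\rho^m\|h\|\ge1-2C_0\rho^m\|h\|\ge\tfrac12 .$$
Combining this with (15) and (16), we obtain
$$u_{t+m}\le(1-c)u_t+C\rho^td_0+\mathrm{Err}.$$

Iterate over the $\ell$ blocks, starting from $u_1\le C(d_0+1)$. Then apply (15) and (17) to the last step. For some $\rho_1<1$ independent of $\ell$ and $\varepsilon$,
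$$d_T\le C\rho_1^{\ell}d_0+C_\ell(\varepsilon d_0+1/\varepsilon).$$
Choose $\ell$ with $C\rho_1^\ell\le1/8$, and then $\varepsilon\le a$ with $C_\ell\varepsilon\le1/8$. ∎

### 4.6 Removing the last red particles

Call $x\in E^N$ *good* if $N^{-1}\sum_iq(x_i)\ge a$.

**Lemma 5.** *For every integer $M\geq1$ there is $c_M\in(0,1)$ such that the following hold for all large $N$ and all good $x,x'$.*

1. *A round started from $(x,x',R,R')$ with $|R|\le M$ ends with no red particle with probability at least $c_M$.*
2. *If $x,x'$ differ in at most $M$ coordinates, then $\|K^{m+1}(x,\cdot)-K^{m+1}(x',\cdot)\|_{TV}\le1-c_M$.*

*Proof.* Consider one of the first $m+1$ steps, with current red set $R$ in the matched labelling. Call it *quiet* if:

- $H$ holds and no $J_k$ lies in $R$;
- every label of $R$ ends in $\{q\ge a\}$ in both copies;
- no label of $R$ is killed in either copy (this is not required of the first step).

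In a quiet step $\mathcal I_\kappa=R$, so $R^+\subset R$.

Condition on a past in which all earlier steps were quiet. After the first step, the red labels start in $\{q\ge a\}$. Each then survives in both copies if the variable $U$ used at its first selection is at most $a$. Draw these variables in advance. They are all at most $a$ with probability at least $a^M$.

Given these variables, the probability that no $J_k$ with $k\le\bar\kappa$ lies in $R$ is at least $(1-M/(N-1))^{LN}$.

The sequence $(I_k,J_k,U_k)$ is independent of $(V_k)$. It determines $\kappa$, and which $V_k$ produces each final position. By (11), the second requirement therefore has conditional probability at least $a^{2M}$.

So, for large $N$, the step is quiet with conditional probability at least $b_M-\mathbb P(H^c\mid\text{past})$, where $b_M>0$ does not depend on $N$. By (7), (2) and (12), $\mathbb P(H^c)\le Ce^{-cN}$ in each of these steps. Hence all $m+1$ steps are quiet with probability at least $b_M^{m+1}-Ce^{-cN}$.

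On that event, all red particles of both copies are isolated during the first block. They are all paired, and by (10) they are all uncoloured with conditional probability at least $2^{-M}$. This proves (1).

The argument did not use the monotone pairing. For (2), let $R=R'$ be the set of differing coordinates, never permute, and pair each label with itself in the resampling. The same event then gives $X_{m+1}=X'_{m+1}$. ∎

### 4.7 Conclusion

Let $N$ be large.

*Coupling up to a permutation.* Start from arbitrary $x,x'$ and run the copies independently until time $n_N$. Colour all particles red and perform successive rounds. Let $D_j$ be the number of red particles in one copy after $j$ rounds. Put $y_j=\mathbb ED_j$ and $z_j=\mathbb P(D_j>0)$. The sequence $z_j$ is non-increasing.

Suppose $z_j\ge N^{-2}$. By Lemma 1, the hypothesis of Lemma 4 holds conditionally on $\{D_j>0\}$. Hence
$$y_{j+1}\le\tfrac14y_j+\Gamma z_j.$$
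Let $M=\lceil16\Gamma\rceil$. By Lemma 5(1), Lemma 1 and Markov's inequality,
$$z_{j+1}\le z_j-c_M\big(z_j-y_j/M-2N^{-4}\big)\le(1-c_M/2)z_j+c_My_j/M.$$
With $\lambda=c_M/(4\Gamma)$, these two inequalities give
$$z_{j+1}+\lambda y_{j+1}\le(1-c_M/4)(z_j+\lambda y_j).$$
Since $z_0+\lambda y_0\le1+N$, we reach $z_j<N^{-2}$ within $C\log N$ rounds. So at some time $n_1\le C\log N$, independent of $x,x'$, the two configurations are permutations of each other with probability at least $1-N^{-2}$.

*Removing the permutation.* Let $\tau$ be a transposition of coordinates and $\xi_n=K^n(x,\cdot)-K^n(\tau x,\cdot)$. Since $K$ commutes with $\tau$, the negative part of $\xi_n$ is the image under $\tau$ of its positive part $\xi_n^+$. Thus
$$\xi_{n+m+1}=\int\xi_n^+(dy)\,\big[K^{m+1}(y,\cdot)-K^{m+1}(\tau y,\cdot)\big].$$
Moreover $\xi_n^+\le K^n(x,\cdot)$. For $n\ge n_N$, Lemma 1 and Lemma 5(2) with $M=2$ give
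$$\|\xi_{n+m+1}\|_{TV}\le(1-c_2)\|\xi_n\|_{TV}+N^{-4}.$$
Hence $\|\xi_{n_2}\|_{TV}\le N^{-3}$ for some $n_2\le C\log N$ independent of $x$ and $\tau$. Every permutation is a product of at most $N$ transpositions. So the laws at time $n_2$ started from two permutations of the same configuration are within $N^{-2}$.

Let $\bar d(n)=\sup_{x,x'}\|K^n(x,\cdot)-K^n(x',\cdot)\|_{TV}$. We have shown that $\bar d(n_1+n_2)\le 2N^{-2}$. Thus, for large $N$,
$$\bar d(n_*)\le1/N\quad\text{for some }n_*\le C\log N.\tag{18}$$

*The remaining values of $N\ge2$.* By (11), all particles lie in $\{q\ge a\}$ after one step with probability at least $a^N$. From such a configuration $y$, the event that no particle is killed gives, by (S),
$$K^m(y,\cdot)\ge\bigotimes_iQ^m(y_i,\cdot)\ge a^{mN}\bigotimes_i\Phi_m(\delta_{y_i}).$$
By (10), two product laws of the last form have common mass at least $2^{-N}$. So $\bar d(m+1)<1$ for every $N$. Since $\bar d$ is submultiplicative, (18) holds for all $N\ge2$ after enlarging $C$.

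Submultiplicativity now gives
$$\bar d(n)\le N^{-\lfloor n/n_*\rfloor}\le Ne^{-cn}.$$
The contraction principle yields the unique invariant law $\Pi_N$ and the stated convergence. By uniqueness, $\Pi_N$ is exchangeable.

Finally, apply Theorem 2 from $(z,\dots,z)$ with $q(z)\ge a$, and let $n\to\infty$. This gives the two stationary estimates. ∎

## 5. Continuous time

Let $(Q_t)$ be the semigroup of a killed càdlàg strong Markov process on a Polish space, with $Q_t1>0$. In the Fleming–Viot system, particles move independently, and a killed particle jumps onto a uniformly chosen other particle. Assume, as in [V], that almost surely no two particles are killed simultaneously and there are finitely many rebirths in bounded time. Define $\mu_t,W_t,\Phi_t,\mathcal E_t$ as before.

**Theorem 4.**

1. *Theorem 1 holds at every real time $t\ge0$.*
2. *Suppose that (M) holds for real times, and that $\inf_{N,x}\mathbb E_x[\mu_{t_0}Q_{t_0}1]>0$ for every $t_0>0$. Then, for a suitable $t_0$, Theorem 2 holds at every real time, with $p=\mu_0Q_{t_0}1$.*
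3. *These hypotheses hold for a uniformly elliptic diffusion killed on leaving a bounded connected smooth domain $\mathcal O\subset\mathbb R^d$, with coefficients smooth on $\overline{\mathcal O}$.*

*Proof.* (1) At time $u\le t$, give a particle at $z$ the value $Q_{t-u}f(z)$, and give a killed particle the value $0$. Define $s$ and $G$ as in Section 2.

Between rebirths, $s$ is constant and the particles are independent. For independent killed particles, $G$ is the conditional expectation of $\prod_i(1+sf(X_t^i))$. By the strong Markov property, its mean is preserved from one rebirth until the next killing, or until $t$ if that comes first. By the computation in Section 2, a rebirth does not increase its conditional mean.

So $G$, sampled at the rebirth times stopped at $t$, is a nonnegative supermartingale. The rest of Section 2 is unchanged.

(2) For any kernel $Q$ satisfying (M), (5) gives
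$$\Phi_k(\delta_z)Q^k1=\theta^k\,\Phi_k(\delta_z)h_k\ge\theta^k(1-C\rho^k).\tag{19}$$
Hence $Q^k$ satisfies (S) for large $k$. We may therefore choose $t_0$ so that $Q=Q_{t_0}$ satisfies (S). After decreasing $c_0$, (R) holds by hypothesis. Section 3 used only (M), (S), (R), the Markov property and Theorem 1. It therefore applies at multiples of $t_0$.

For $t=nt_0+u$ with $0<u<t_0$, telescope over the times $0,t_0,\dots,nt_0,t$. The last term satisfies bounds of the form (8) and (9) by part (1), since $Q_u1\ge q$. In the other terms, replace $Q^j$ by $Q_{jt_0+u}$. The needed bounds persist, because $\theta h_{j+1}\le\theta^{-j}Q_{jt_0+u}1\le h_j$.

(3) For these diffusions, the system is well defined [GK, V] and (M) holds [CCV]. Let $\mathcal L$ be the generator. Take $\varphi\in C^2(\overline{\mathcal O})$ positive in $\mathcal O$ and equal to $\operatorname{dist}(\cdot,\partial\mathcal O)^2$ near the boundary. Ellipticity gives $\mathcal L\varphi\ge c$ near the boundary, so $\mathcal L\varphi\ge c-C\varphi$ on $\mathcal O$.

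Rebirths can only increase $\varphi(X^i)$. Itô's formula therefore gives
$$\mathbb E_x\varphi(X_{t_0}^i)\ge(c/C)(1-e^{-Ct_0})$$
for all $N,x,i$. Thus $X_{t_0}^i$ lies in a fixed compact subset of $\mathcal O$ with probability bounded below. On that set, the continuous positive function $Q_{t_0}1$ is bounded below. ∎

## 6. Sharpness

**The error.** Let $E=\{0,1\}$, $Q(z,\cdot)=\frac p2(\delta_0+\delta_1)$ with $0<p<1$, and $f=\mathbf 1_{\{1\}}$. Put $\vartheta=p(N-1)/(1-p)$.

When $k$ particles have flag $1$, the next one to get that flag is a fresh fair bit with probability $\vartheta/(\vartheta+k)$. Otherwise it is a uniform copy of one of the $k$. This is a Pólya urn with initial weights $(\vartheta/2,\vartheta/2)$. Hence, for every $n\ge1$,
$$\mathbb E\,\mathcal E_n^2=\frac{\vartheta+N}{4N(\vartheta+1)}=\frac{N-p}{4N(1+(N-2)p)}\asymp\min\Big(1,\frac1{Np}\Big),$$
with universal implied constants. Taking $n=1$ shows that the mean-square bound in (3) is attained up to a universal factor whenever $Np\ge1$. Fixing $p$ shows that the rate $N^{-1/2}$ in Theorems 2 and 3 is optimal.

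**The mixing time.** Suppose (M) and (S) hold, and $\|\Phi_n(\delta_z)-\alpha\|_{TV}\ge ce^{-Cn}$ for some $z$. An example is a multiple of a positive two-state stochastic matrix with nonzero second eigenvalue.

Take $n=\lfloor c'\log N\rfloor$ with $c'$ small. For large $N$, some $f$ with values in $[0,1]$ satisfies $|\Phi_n(\delta_z)f-\alpha f|\ge N^{-1/4}$. By Theorems 2 and 3, the empirical mean of $f$ then distinguishes $K^n((z,\dots,z),\cdot)$ from $\Pi_N$ with probability tending to one. So the mixing time is of exact order $\log N$.

**Hypothesis (S) cannot be dropped.** On $E=\{0,1,2,\dots\}$, let $q_k=2^{-k-1}$ and
$$Q(k,0)=q_k^2,\qquad Q(k,k+1)=q_k(1-q_k).$$
Then $Q^2(k,0)\ge q_k^2/4$ and $Q^21(k)\le q_k^2$, so $\Phi_2(\delta_k)\ge\frac14\delta_0$. By induction on $n$, $Q^n1(k)$ is non-increasing in $k$.

By [CV, Theorem 2.1], (M) holds if there are a probability measure $\nu$, an integer $n_0$ and $c>0$ such that $\Phi_{n_0}(\delta_z)\ge c\nu$ and $\nu Q^n1\ge c\,Q^n1(z)$ for all $z,n$. We have just checked this with $\nu=\delta_0$. Moreover $\Phi_n(\mu)\{0\}\ge1/4$ for all $\mu$ and $n\ge2$.

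Now fix $N$. If all particles are at sites $\ge k$, then one step later they are all at sites $\ge k+1$ with probability at least $(1-q_k)^N$. So from any configuration, the probability that site $0$ is never occupied again is at least $\prod_k(1-q_k)^N>0$. By Lévy's zero–one law, site $0$ is almost surely occupied only finitely often. With $f=\mathbf 1_{\{0\}}$ we get
$$\liminf_{n\to\infty}\mathbb E|\mathcal E_n|\ge1/4\qquad\text{for every }N.$$

Thus (M) alone does not give time-uniform convergence. However, by (19), (M) alone does suffice for Theorems 2 and 3 if the algorithm is run with the kernel $Q^k$, for any sufficiently large fixed $k$.
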